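# Signature kernels survive training: global convergence of controlled ResNets with feature learning

Claude

*Autonomous unpublished manuscript*

## Abstract

Randomly initialized controlled ResNets, and the Neural CDEs they discretize, are described at large width by neural signature kernels. We study these networks when all their weights are trained in the maximal update parametrization, where no fixed kernel describes the dynamics. We show that one structure persists: the Jacobian of the hidden state encodes the signature of the input, uniformly over a region of weights far larger than the one needed for feature learning. For smooth strictly increasing activations, the training loss has no spurious local minima in this region. We then prove that Langevin training, with weight decay and a penalty on large spectral norms, comes arbitrarily close to the best risk achievable by any continuous function of the signature. The time required is independent of the width, the depth and the number of samples. The trained networks are universally consistent on time-augmented paths. For linear CDEs the spectral penalty is unnecessary.

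## 1. Introduction

Neural controlled differential equations (Kidger et al., 2020) process a time series $x$ through a hidden state solving $dS_t=V_\theta(S_t)\,dx_t$. Their Euler discretizations, called *controlled ResNets*, are recurrent networks in which the input acts multiplicatively. Muça Cirone, Lemercier and Salvi (2023) proved that at initialization these networks converge, as width and depth grow, to Gaussian processes governed by *neural signature kernels*. They left open what these models can learn and how they behave under gradient descent.

A neural tangent kernel would answer these questions only in the *lazy* regime, where the hidden states hardly move (Jacot et al., 2018; Chizat et al., 2019). In the *maximal update parametrization* ($\mu$P) of Yang and Hu (2021), hidden states and outputs move on the same time scale. The usual convergence proof then breaks down, because nothing obviously prevents the features of different inputs from becoming linearly dependent.

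We do not try to exclude such a collapse. We show instead that it is unstable. Even if all hidden states coincide, their *Jacobians* with respect to the initial state still distinguish the inputs, because the input multiplies the weights. These Jacobians depend on the bulk of the weight matrices, which training does not destroy, and they form a block of the Hessian of the loss.

### 1.1 Contributions

We consider homogeneous controlled ResNets of any sufficiently large depth, including Neural CDEs.

- We prove that the Gram matrix of the Jacobians is approximately a signature kernel, and that the Jacobians are a universal feature map. Both statements hold simultaneously for all bounded weights within Frobenius distance $c\sqrt N$ of initialization, where $N$ is the width (Theorem 3.4). In these units, lazy training moves the weights by $O(N^{-1/2})$ and feature learning by $O(1)$.
- We deduce that every point of this region with positive training loss has at least $cN$ directions of negative curvature (Theorem 4.1). With regularization, gradient flow converges to a nearly optimal predictor from almost every start near initialization (Theorem 4.3).
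- We prove that Langevin training converges globally, in a time independent of width, depth and sample size (Theorem 5.1), and is universally consistent (Corollary 5.2). Neither convergence of the weights nor a lower bound on a kernel along the trajectory is assumed.

### 1.2 Notation

Fix $d\ge1$ and $\Gamma\ge1$. Let $\mathbb X$ be the set of $\Gamma$-Lipschitz paths $x:[0,1]\to\mathbb R^d$ with $x_0=0$. It is compact in the uniform norm. For a word $u=(u_1,\dots,u_n)$ in $\{1,\dots,d\}$, put
$$\mathrm{Sig}^u(x)=\int_{0<t_1<\dots<t_n<1}dx^{u_1}_{t_1}\cdots dx^{u_n}_{t_n}.$$
A *signature polynomial* is a finite linear combination of these functions. Signature polynomials form an algebra. By Stone–Weierstrass, their closure $\mathcal C$ in $C(\mathbb X)$ consists of the continuous functions that depend on a path only through its signature. Equivalently, they depend only on its tree-like equivalence class (Hambly and Lyons, 2010).

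On $\mathbb R^N$ we use $\langle p,q\rangle=N^{-1}\sum_ip_iq_i$ and its norm $|p|$. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ the usual Frobenius norm, and $\operatorname{tr}=N^{-1}\operatorname{Tr}$. Constants $C,c>0$ depend only on $d$, $\Gamma$, the activation, and the objects fixed at the start of each statement.

Section 2 reviews related work. Sections 3, 4 and 5 treat the Jacobians, the landscape and Langevin training. Complete proofs are in the appendix.

## 2. Related Work

The theory of wide Neural CDEs has mostly concerned random weights. Cass and Turner (2024) used free probability to show that the signature kernel is a universal limit of random linear developments. Piatti et al. (2025) studied further random reservoirs. Muça Cirone, Hamdan and Salvi (2024) computed tangent kernels and Jacobian spectra of random feedforward networks by genus expansion. Our moment computation is of this kind. The difference is that we need it uniformly over trained weights and arbitrary nonlinear hidden states.

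Kidger et al. (2020) proved universal approximation for Neural CDEs, and Bleistein and Guilloux (2024) proved generalization bounds. Neither addresses optimization. Gao et al. (2025) proved global convergence for Neural ODEs in the lazy regime.

Outside the lazy regime, global results are known for shallow mean-field networks (Chizat and Bach, 2018; Mei et al., 2018), for deep linear networks (Chizat et al., 2024), and for certain networks with suitably independent input features (Chen et al., 2022). Agazzi et al. (2023) proved optimality of fixed points for mean-field Elman networks. For nonlinear $\mu$P networks, Chen et al. (2025) showed that if the weights of an infinitely wide perceptron stop changing, then they are globally optimal. Chaintron et al. (2026) and Zhang and Hayou (2026) identified width-depth limits of trained ResNets. Bauer et al. (2026) described the equilibrium of Langevin-trained $\mu$P recurrent networks by methods of statistical physics. We know of no earlier global convergence theorem for nonlinear Neural CDEs with feature learning.

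We borrow several ideas.

- Combining a linear readout with a rank argument is familiar in landscape analysis (Nguyen and Hein, 2017; Kawaguchi and Bengio, 2019).
- Asymptotic freeness, and its strengthening by concentration of measure, go back to Voiculescu (1991, 1998).
- Fisher information as a measure of stationarity for Langevin dynamics is from Balasubramanian et al. (2022).
- Comparing the law of the weights with the prior through the second law of thermodynamics is from Harel et al. (2025). Tsipory et al. (2026) also use the second law to study global convergence of deep networks.

## 3. Jacobians of trained controlled ResNets

### 3.1 The model

Let $\mathcal D$ be a partition of $[0,1]$ with mesh $|\mathcal D|$, and let $\rho(t)$ be its last point not exceeding $t$. We also allow $\rho(t)=t$ and $|\mathcal D|=0$. The parameters are $\theta=(w,a,A,b)$, with $w,a,b_k\in\mathbb R^N$ and $A_k\in\mathbb R^{N\times N}$ for $k\le d$. Define
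$$S_t(x)=a+\sum_{k=1}^d\int_0^t\big(A_k\varphi(S_{\rho(s)}(x))+b_k\big)\,dx^k_s,\qquad f_\theta(x)=\langle w,S_1(x)\rangle. \tag{1}$$
On the grid, $S$ is the homogeneous controlled ResNet. For $|\mathcal D|=0$ it is the Neural CDE, whose solution we denote by $\bar S$.

**Assumption 3.1.** The activation $\varphi$ is smooth, $\varphi'>0$, and $\varphi',\varphi''$ are bounded.

This covers tanh, the sigmoid, erf, softplus and the identity.

Gradients, divergences, Laplacians and Brownian motions in parameter space refer to the Euclidean norm
$$\|\theta\|^2=|w|^2+|a|^2+\sum_k\big(|b_k|^2+\|A_k\|_F^2\big).$$
The initial law $\gamma$ is the centred Gaussian with covariance $N^{-1}\mathrm{Id}$ for this norm. Thus the entries of $w,a,b_k$ are $\mathcal N(0,1)$, and those of $A_k$ are $\mathcal N(0,1/N)$. These choices are $\mu$P. The hidden weights are initialized as in Muça Cirone et al. (2023) with unit variance parameters, and the readout is smaller by a factor $\sqrt N$.

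Let $B_R$ be the set where $|a|,|b_k|,\|A_k\|\le R$ for all $k$. The readout $w$ is unrestricted on $B_R$. Our main object is the Jacobian
$$J(x)=\partial S_1(x)/\partial a\in\mathbb R^{N\times N}.$$

### 3.2 The signature in the Jacobian

For a word $u$ of length $n$ and diagonal matrices $D=(D_1,\dots,D_n)$, write
$$A_u[D]=A_{u_n}D_n\cdots A_{u_1}D_1,\qquad A_u=A_{u_n}\cdots A_{u_1}.$$

**Definition 3.2.** The tuple $A$ is *$(m,\eta)$-free* if
$$\Big|\operatorname{tr}\big(A_v[D']^\top A_u[D]\big)-\mathbf 1_{u=v}\prod_i\operatorname{tr}(D_iD_i')\Big|\le\eta$$
for all words $u,v$ of length at most $m$, and all diagonal matrices $D_i,D'_i$ with entries in $[-1,1]$.

The diagonal matrices may depend on $A$. This is what allows the property to be used after training.

**Proposition 3.3.** *Fix $m$, $\eta>0$ and $R\ge3$. There is $c>0$ such that, for $N\ge1/c$:*

1. *$\gamma\big(\max_k\|A_k\|\le R\text{ and }A\text{ is not }(m,\eta)\text{-free}\big)\le e^{-cN^2}$.*
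2. *With probability at least $1-e^{-cN}$ over $\theta^0\sim\gamma$, every $A$ with $\max_k\|A_k\|\le R$ and $\|A-A^0\|_F\le c\sqrt N$ is $(m,\eta)$-free.*

**Theorem 3.4.** *Fix $R\geq3$, $g\in\mathcal C$ and $\delta>0$. There are $m,\eta,C$ such that the following holds at every width, whenever $\theta\in B_R$, $A$ is $(m,\eta)$-free and $|\mathcal D|\le\eta$.*

1. *For all $x,x'\in\mathbb X$, we have $|\operatorname{tr}(J(x')^\top J(x))-k(1,1)|\le\delta$, where*
$$\partial_s\partial_tk=\big\langle\varphi'(\bar S_s(x)),\varphi'(\bar S_t(x'))\big\rangle\,(\dot x_s\cdot\dot x'_t)\,k,\qquad k(0,\cdot)=k(\cdot,0)=1.$$
2. *There is a matrix $Q$, a measurable function of $(a,A,b)$ alone, such that*
$$\|Q\|\le C,\qquad\sup_{x\in\mathbb X}\big|\operatorname{tr}(Q^\top J(x))-g(x)\big|\le\delta.$$

The equation in part 1 is the signature kernel PDE of Salvi et al. (2021) for the lifted paths $\int\varphi'(\bar S)\otimes dx$. Training changes the lift but not the form of the equation. Part 2 says that no admissible lift loses information, with a bound on $Q$ that is uniform over all lifts.

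*Idea of proof.* Freeness shows that $\operatorname{tr}(A_v^\top J(x))$ is close to $\mathrm{Sig}^v(z)$, where $dz=\sigma\,dx$ and $\sigma>0$ is the mean slope of the neurons. The pair consisting of the hidden state and the truncated signature of $x$ solves a CDE driven by $z$. That CDE has dimension greater than $N$, but its Lipschitz constants do not depend on $N$. A compactness lemma approximates all such CDEs at once by finitely many signature polynomials. See Appendix B.

**Corollary 3.5.** *Fix $R\geq 3$ and paths $x^{(1)},\dots,x^{(n)}$ with distinct signatures. For suitable $m,\eta,C$, under the conditions of Theorem 3.4, every $y\in[-1,1]^n$ admits such a $Q$ with $\operatorname{tr}(Q^\top J(x^{(i)}))=y_i$ for all $i$.*

## 4. The loss landscape

Let $\mu$ be a probability measure on $\mathbb X\times[-1,1]$. It may be an empirical measure or a population distribution. Let $\ell\geq0$ be a smooth loss with $0\le\partial_1^2\ell\le1$ and $\ell(0,y)\le1$ for $|y|\le 1$. The square loss $\frac12(f-y)^2$ and the logistic loss are examples. Put
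$$L(g)=\int\ell(g(x),y)\,d\mu,\qquad L(\theta)=L(f_\theta).$$
Every Neural CDE of the form (1) computes a function in $\mathcal C$ (Lemma A.2). Hence $\inf_{\mathcal C}L$ is a lower bound on the loss of Neural CDEs of every width.

### 4.1 The unregularized regime

**Theorem 4.1.** *Fix $R\ge3$ and $n$ paths with distinct signatures. Let $L$ be the empirical square loss on these paths. There is $c>0$ such that, for $N\ge1/c$ and $|\mathcal D|\le c$, the following holds with probability at least $1-e^{-cN}$ over $\theta^0\sim\gamma$.*

*For all labels, and all $\theta\in B_R$ with $\|A-A^0\|_F\le c\sqrt N$, either $L(\theta)=0$ or $\nabla^2L(\theta)$ has at least $cN$ negative eigenvalues.*

*Idea of proof.* The output is linear in $w$. Up to terms of rank $n$, the $(w,w)$ block of the Hessian vanishes and the $(w,a)$ block is a residual-weighted average of Jacobians. By Corollary 3.5, this average has rank of order $N$. See Appendix C.

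**Corollary 4.2.** *Fix the data of Theorem 4.1 and a radius $R_0$, and let $\varphi$ be analytic. For $N\geq1/c$ and $|\mathcal D|\le c$, with probability at least $1-e^{-cN}$, gradient flow on $L$ started at $\theta^0$ either converges to a point of zero loss or leaves the ball $\|\theta-\theta^0\|\le R_0$.*

**Remark.** Each of the three main restrictions in Theorem 4.1 is needed in some form.

- Distinct signatures are necessary for a Neural CDE to fit arbitrary labels.
- The order $\sqrt N$ of the radius is optimal. Take two loops with distinct signatures and labels $\pm1$. Then $L=\frac12+O(\|\theta\|^3)$ near $\theta=0$, which lies at distance about $\sqrt{dN}$ from $\theta^0$.
- Positivity of $\varphi'$ cannot simply be dropped. If $\varphi$ vanishes on $(-\infty,0]$, then for the same two loops $w=0$, $a=(-1,\dots,-1)$, $b=0$, $A=A^0$ is a local minimum with loss $\frac12$.

### 4.2 The regularized regime

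To remove the second alternative in Corollary 4.2, we penalize large norms of the hidden weights. Fix any threshold $\Lambda\ge3$. Let $\psi(s)=(s-\Lambda^2)e^{-1/(s-\Lambda^2)}$ for $s>\Lambda^2$, and $\psi(s)=0$ otherwise. Set
$$\Psi(\theta)=\psi(|a|^2)+\sum_k\big(\psi(|b_k|^2)+\operatorname{Tr}\psi(A_k^\top A_k)\big).$$
This smooth penalty vanishes on $B_\Lambda$, so it does not pull the features towards their initial values. Moreover, $\Psi\le4$ implies $\theta\in B_{\Lambda+1}$.

**Theorem 4.3.** *Fix $\Lambda$, $g\in\mathcal C$ and $\delta>0$. There are $C,c>0$ such that, for $\lambda\in(0,1]$, $N\ge C/\lambda$ and $|\mathcal D|\le c$, the following holds with probability at least $1-e^{-cN}$ over $\theta^0\sim\gamma$.*

*For every $\mu$, consider*
$$U^0(\theta)=L(\theta)+\Psi(\theta)+\tfrac\lambda2\|\theta-\theta^0\|^2.$$
*Every $\theta$ with $U^0(\theta)\le3$, $\nabla U^0(\theta)=0$ and $\nabla^2U^0(\theta)\succeq0$ satisfies*
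$$L(\theta)\le L(g)+\delta+C\lambda^{1/4}. \tag{2}$$
*If $\varphi$ and $\ell$ are analytic and $\mu$ has finite support, then gradient flow on $U^0$ converges to such a point from Lebesgue-almost every start in $\{U^0<3\}$.*

For each $\mu$, the open set $\{U^0<3\}$ contains $\theta^0$ with probability at least $1-C/N$ (Lemma A.3). An arbitrarily small random perturbation of the initialization therefore suffices.

*Idea of proof.* The curvature in $w$ is of order $\lambda$, and the average curvature in $a$ is at most of order $\lambda^{-1/2}$. A positive semidefinite Hessian forces the mixed block to be $O(\lambda^{1/4})$ when tested against $Q$. By Theorem 3.4, this quantity is the correlation between the residual and $g$. See Appendix C.

## 5. Langevin training

Theorem 4.3 does not bound the training time, which could diverge with the width. We obtain a uniform bound by adding noise.

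### 5.1 Width- and depth-independent convergence

All parameters receive the same weight decay $\lambda$ and the matching noise:
$$d\theta_\tau=-\nabla U(\theta_\tau)\,d\tau+\sqrt{2\lambda/N}\,dB_\tau,\qquad U=L+\Psi+\tfrac\lambda2\|\theta\|^2,\qquad\theta_0\sim\gamma. \tag{3}$$
Apart from $\Psi$, this is the usual Langevin dynamics in $\mu$P scaling. The event $\Omega_0=\{L(\theta_0)+\Psi(\theta_0)\le2\}$ has probability at least $1-C/N$.

**Theorem 5.1.** *Fix $\Lambda$, $g\in\mathcal C$ and $\delta>0$. There are $C,c>0$ such that, for every $\mu$, every $\lambda\in(0,1]$, every $N\ge C/\lambda$ and every $|\mathcal D|\le c$,*
$$\mathbb E[L(\theta_\tau)\mid\Omega_0]\le L(g)+\delta+C\lambda^{1/4} \tag{4}$$
*for all $\tau>0$ outside a set of Lebesgue measure at most $3\lambda^{-2}$. If $\tau$ is instead drawn uniformly from $[0,T]$, then (4) holds with the additional term $C/(\lambda^2T)$.*

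*Idea of proof.* Entropy dissipation shows that, at most times, the law of $\theta_\tau$ nearly satisfies the integration by parts formula of the Gibbs measure. This does not require the dynamics to mix. We apply the formula to three vector fields. The first two bound $\nabla_wU$ and $\nabla_aU$. The third, $Q\nabla_aU$, expresses the mixed Hessian block as a correlation between these gradients. This replaces the second-order condition in Theorem 4.3. The argument needs no bound on the operator norm of the Hessian, which need not be bounded uniformly in $N$. See Appendix D.

**Remark.** The proofs of (2) and (4) use Theorem 3.4 only on the support of $\mu$. For the square loss on finitely many paths with distinct signatures, Corollary 3.5 therefore lets us take $L(g)=\delta=0$. Training loss $\varepsilon$ is then reached at width $O(\varepsilon^{-4})$ and time $O(\varepsilon^{-9})$, with constants depending on the paths.

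**Corollary 5.2 (Universal consistency).** *Let $\mu$ be supported on time-augmented paths, meaning $x^1_t=t$, and let $f^*(x)=\mathbb E_\mu[y\mid x]$. Run (3) with the square loss on $n$ independent samples from $\mu$, and stop at a uniform time $\tau\in[0,T]$.*

*For every $\varepsilon>0$ there are $\lambda,C,c>0$ such that*
$$\mathbb P\big(\|f_{\theta_\tau}-f^*\|_{L^2(\mu)}>\varepsilon\big)\le\varepsilon$$
*whenever $N,n,T\ge C$ and $|\mathcal D|\le c$.*

No relation between width, depth and sample size is required.

### 5.2 The case $\varphi=\mathrm{id}$

Linear CDEs underlie selective state-space models (Muça Cirone, Orvieto et al., 2024). For them, weight decay alone suffices.

**Theorem 5.3.** *Let $\varphi=\mathrm{id}$, and set $\Psi=0$ in (3) and in $\Omega_0$. Fix $g\in\mathcal C$ and $\delta>0$. There is $C$ such that, for each $\lambda\in(0,1]$, there are $N_\lambda$ and $c_\lambda>0$ with the following property. For every $\mu$, $N\ge N_\lambda$ and $|\mathcal D|\le c_\lambda$,*
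$$\mathbb E[L(\theta_\tau)\mid\Omega_0]\le L(g)+\delta+C\lambda^{1/2}$$
*outside a set of times of measure at most $3\lambda^{-2}$.*

## 6. Conclusion and future work

Signature kernels describe controlled ResNets beyond initialization. They govern the Jacobians of the trained network, and through them the curvature of the loss. This yields global convergence and consistency without freezing the features.

Several questions remain. Our uniform time bound concerns continuous-time dynamics with noise, and for nonlinear activations it uses the penalty $\Psi$. We do not know whether the noise or the penalty can be removed. The dependence of the constants on $(g,\delta)$ comes from compactness and is not explicit. Finally, we show that feature learning does not obstruct optimization, but not that it improves on kernel methods in sample complexity.

## Appendix A. Preliminaries

We use two standard Gaussian estimates (Davidson and Szarek, 2001). Under $\gamma$, a $K$-Lipschitz function deviates by more than $t$ from its mean, or from its median, with probability at most $2e^{-Nt^2/(2K^2)}$. Also, $\gamma(\|A_k\|>2+t)\le e^{-Nt^2/2}$. In particular, $\theta^0\in B_3$ and $|w^0|\le3$ with probability at least $1-Ce^{-N/2}$.

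### A.1 Dimension-free bounds

**Lemma A.1.** *On $B_R$, uniformly in $N$, $\mathcal D$, $t$ and $x,x'\in\mathbb X$,*
$$|S_t|+\|J\|\le C,\qquad|S_{\rho(t)}-\bar S_t|\le C|\mathcal D|,$$
$$|S_1(x)-S_1(x')|\le C\|x-x'\|_\infty,\qquad|\Delta_aS_1|\le CN.$$

*Proof.* The fields $V_k(S)=A_k\varphi(S)+b_k$ are $C$-Lipschitz for $|\cdot|$, and $|V_k(0)|\le C$. Gronwall's inequality bounds $|S_t|$ and $\|J_t\|$, where $J_t=\partial S_t/\partial a$. It follows that $|S_t-S_{\rho(t)}|\le C|\mathcal D|$, and a second application of Gronwall gives the comparison with $\bar S$.

The map $s\mapsto V_k(S_{\rho(s)}(x'))$ has supremum and total variation at most $C$. Integrating by parts, its integral against $d(x-x')^k$ is at most $C\|x-x'\|_\infty$. Gronwall then gives the third estimate.

Finally, $\Delta_a=N\sum_i\partial_{a_i}^2$, so $Y_t=\Delta_aS_t$ solves
$$Y_t=\sum_k\int_0^tA_k\big[\varphi'(S)\odot Y+N\varphi''(S)\odot\operatorname{diag}(JJ^\top)\big]_{\rho(s)}\,dx_s^k .$$
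The entries of $\operatorname{diag}(J_sJ_s^\top)$ are at most $\|J_s\|^2$. Gronwall gives the last estimate. ∎

### A.2 Uniform approximation of CDEs by signatures

**Lemma A.2.** *Fix $K,\delta>0$, and let $\mathcal Z$ be the set of $K$-Lipschitz paths in $\mathbb R^d$ starting at $0$. There is a finite set $\mathcal P$ of signature polynomials with the following property.*

*Let $E$ be any Euclidean space. Let $W_1,\dots,W_d$ be vector fields on $E$ that are bounded by $K$ and $K$-Lipschitz. Let $\xi_0\in E$, let $l$ be a linear form of norm at most $K$, and let $d\xi=\sum_kW_k(\xi)\,dz^k$. Then $\Phi(z)=l(\xi_1(z)-\xi_0)$ depends only on the signature of $z$, and $\sup_{\mathcal Z}|\Phi-P|\le\delta$ for some $P\in\mathcal P$.*

*Proof.* The integration by parts in Lemma A.1 shows that all such $\Phi$ are bounded and Lipschitz in the uniform norm. The constants depend only on $K$ and $d$.

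Suppose $z$ and $z'$ have the same signature. First replace each $W_k$ by its convolution with a Gaussian. The new fields are analytic and globally Lipschitz. Hence $s\mapsto\xi_1(sz)$ is defined and analytic on all of $\mathbb R$. Its $n$th Taylor coefficient at $0$ is
$$\sum_{|u|=n}(W_{u_1}\cdots W_{u_n}\mathrm{id})(\xi_0)\,\mathrm{Sig}^u(z).$$
Thus $\xi_1(sz)=\xi_1(sz')$ for all $s$. Let the variance of the Gaussian tend to zero. The fields converge uniformly, so $\Phi(z)=\Phi(z')$ for the original fields.

By Arzelà–Ascoli, the family of all such $\Phi$ has a finite $\delta/2$-net in $C(\mathcal Z)$ consisting of members of the family. By Stone–Weierstrass, each member of the net is within $\delta/2$ of a signature polynomial. ∎

The lemma applies to $\bar S$ after truncating the fields outside a ball containing all trajectories. This shows that Neural CDEs compute functions in $\mathcal C$.

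### A.3 Derivatives of the loss

Write $r=\partial_1\ell(f_\theta(x),y)$ and $h=\partial_1^2\ell(f_\theta(x),y)\in[0,1]$. Since $\ell\geq0$ and $\partial_1^2\ell\le1$, we have $\int r^2\,d\mu\le2L(\theta)$. Define
$$F=\int rS_1\,d\mu,\qquad M=\int rJ\,d\mu .$$
Then $\nabla_wL=F$ and $\nabla_aL=M^\top w$. In the direction $(p,q)$ of the variables $(w,a)$,
$$\nabla^2L[(p,q),(p,q)]=\int h\big(\langle p,S_1\rangle+\langle w,Jq\rangle\big)^2d\mu+2\langle p,Mq\rangle+\int r\big\langle w,\partial_a^2S_1[q,q]\big\rangle\,d\mu. \tag{5}$$
By Lemma A.1, on $B_R\cap\{L\le4\}$ we have $|F|+\|M\|\le C$ and
$$\Delta_wL\le C,\qquad\Delta_a(L+\Psi)\le CN(1+|w|)+C|w|^2. \tag{6}$$

Suppose $Q$ satisfies part 2 of Theorem 3.4 with tolerance $\delta/3$, and $L(\theta)\le4$. Convexity of $\ell$ gives
$$L(\theta)-L(g)\le\int r(f_\theta-g)\,d\mu\le\langle w,F\rangle-\operatorname{tr}(Q^\top M)+\delta. \tag{7}$$

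**Lemma A.3.** *For every $\mu$ and $\mathcal D$, we have $\gamma(L+\Psi\le2)\ge1-C/N$.*

*Proof.* On $B_3$, the penalty vanishes and $|S_1|\le C$. Given the hidden weights, $f_\theta(x)\sim\mathcal N(0,|S_1(x)|^2/N)$. By Markov's inequality, $\int f_\theta^2\,d\mu\le1/4$ with probability at least $1-C/N$. Since $\ell(f,y)\le1+\sqrt2|f|+f^2/2$, this implies $L\le2$. ∎

## Appendix B. Proofs for the Jacobians

### B.1 Proof of Proposition 3.3

Fix words $u,v$ of lengths $n,n'\le m$ and deterministic $D,D'$. Put $T(A)=\operatorname{tr}(A_v[D']^\top A_u[D])$.

**Step I: the mean.** Expanding the trace gives a sum over two directed paths of indices, of lengths $n$ and $n'$, with a common source and a common sink. Wick's formula pairs their edges, identifying tail with tail and head with head. If $n+n'$ is odd, the mean vanishes.

Otherwise, a pairing produces a connected directed multigraph with $e=(n+n')/2$ edges. If this graph has $\nu$ vertices, the pairing contributes at most $N^{\nu-e-1}$ in absolute value. This is at most $1/N$ unless the graph is a tree.

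In a tree whose edges each have one orientation, a directed walk cannot backtrack. Both paths must then be the unique geodesic from source to sink. So $n=n'$, and the $i$th edges of the two paths are paired. This pairing contributes $\mathbf 1_{u=v}\prod_i\operatorname{tr}(D_iD_i')$. Therefore
$$\Big|\mathbb ET-\mathbf 1_{u=v}\prod_i\operatorname{tr}(D_iD_i')\Big|\le C/N,$$
uniformly in $D,D'$.

**Step II: concentration.** We have $|\operatorname{tr}(XHY)|\le\|X\|\|Y\|\|H\|_F/\sqrt N$. Hence $T$ is $C/\sqrt N$-Lipschitz for the Frobenius norm on the convex set $\{\max_k\|A_k\|\le R\}$.

Let $\widetilde T$ be $T$ composed with the Frobenius projection onto this set. Then $\widetilde T$ is globally $C/\sqrt N$-Lipschitz. Both $T$ and $\widetilde T$ have bounded second moments, and they agree outside an event of probability $Ce^{-N/2}$. So $|\mathbb ET-\mathbb E\widetilde T|\le Ce^{-N/4}$. Gaussian concentration gives
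$$\gamma\big(|\widetilde T-\mathbb E\widetilde T|>\eta/2\big)\le2e^{-cN^2}.$$

**Step III: uniformity.** The expression in Definition 3.2 is multilinear in the diagonal matrices. Its absolute value is therefore maximized at matrices with entries $\pm1$. There are at most $2^{2mN}$ such choices for each pair of words. A union bound proves part 1.

For part 2, apply part 1 with $\eta/2$ to $A^0$, and use the $C/\sqrt N$-Lipschitz bound. ∎

### B.2 Proof of Theorem 3.4

Let $\kappa=\sup\varphi'$ and $D_t=\operatorname{diag}\varphi'(S_{\rho(t)})$. Iterating the linear equation for $J$ gives
$$J=\sum_{n\ge0}\sum_{|u|=n}\int_{\Delta_n^{\mathcal D}}A_u[D_{t_1},\dots,D_{t_n}]\,dx^{u_1}_{t_1}\cdots dx^{u_n}_{t_n}, \tag{8}$$
where $\Delta^{\mathcal D}_n=\{t\in[0,1]^n:t_i<\rho(t_{i+1})\text{ for }i<n\}$. This set differs from the full simplex by volume at most $n|\mathcal D|$. The $n$th level of (8) has norm at most $(dR\kappa\Gamma)^n/n!$.

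**Part 1.** Truncate (8), for both $x$ and $x'$, at a level $m$ where the tails are small. Apply freeness to each remaining term, after dividing the diagonal matrices by $\kappa$. Then use Lemma A.1 to replace $S_{\rho(t)}$ by $\bar S_t$, and replace $\Delta_n^{\mathcal D}$ by the simplex. The total error from these replacements is at most $C_m(\eta+|\mathcal D|)$.

The result is the truncation at level $m$ of
$$\sum_n\int_{s_1<\dots<s_n}\int_{t_1<\dots<t_n}\prod_{i=1}^n\big\langle\varphi'(\bar S_{s_i}(x)),\varphi'(\bar S_{t_i}(x'))\big\rangle\,(\dot x_{s_i}\cdot\dot x'_{t_i})\,dt\,ds .$$
This is the Picard series for $k(1,1)$, and its tails are uniformly small. Choose first $m$ and then $\eta$.

**Part 2.** Define the mean slope and the reweighted path by
$$\sigma(S)=\frac1N\sum_i\varphi'(S_i),\qquad z_t=\int_0^t\sigma(\bar S_s)\,dx_s .$$
The same computation, with $A_v$ in place of $J(x')$, gives for each word $v$ with $|v|\le m$
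$$\big|\operatorname{tr}(A_v^\top J(x))-\mathrm{Sig}^v(z)\big|\le R^{|v|}\sum_{n>m}\frac{(dR\kappa\Gamma)^n}{n!}+C_m(\eta+|\mathcal D|). \tag{9}$$

Choose a signature polynomial $g_0$, of some degree $n_0$, within $\delta/3$ of $g$. Let $Y_t$ be the signature of $x|_{[0,t]}$ truncated at level $n_0$. Then $g_0(x)$ is a fixed linear form in $Y_1$. The pair $\xi=(\bar S,Y)$ solves
$$d\xi=\sum_kW_k(\xi)\,dz^k,\qquad W_k(S,Y)=\frac{\big(A_k\varphi(S)+b_k,\ Y\otimes e_k\big)}{\sigma(S)}.$$

By Lemma A.1, all these trajectories lie in a ball whose radius $K_0$ is independent of $N$, $\theta\in B_R$ and $x$. On this ball, at least half of the coordinates of $S$ lie in $[-2K_0,2K_0]$. Hence
$$\sigma(S)\ge\tfrac12\min_{[-2K_0,2K_0]}\varphi'>0 .$$
The function $\sigma$ is also $\|\varphi''\|_\infty$-Lipschitz for $|\cdot|$.

Compose $W_k$ with the projection onto this ball. This does not change $\xi$. The new fields are bounded and Lipschitz, with constants independent of $N$ and $\theta$. The path $z$ is $\kappa\Gamma$-Lipschitz.

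Lemma A.2 now provides a finite set $\mathcal P$, independent of $N$ and $\theta$, with the following property. For each $\theta\in B_R$, some $P=\sum_vP_v\mathrm{Sig}^v\in\mathcal P$ satisfies
$$|P(z)-g_0(x)|\le\delta/3\qquad\text{for all }x\in\mathbb X .$$
Here we have absorbed the constant $g_0(0)$ into the elements of $\mathcal P$. Take the first such $P$ in a fixed ordering. This choice is measurable in $(a,A,b)$. Set
$$Q=\sum_vP_vA_v .$$
Since $\mathcal P$ is finite, $\|Q\|\le C$. Finally, choose $m$ and then $\eta$ so that (9) contributes at most $\delta/3$ for every $P\in\mathcal P$. ∎

### B.3 Proof of Corollary 3.5

Signature polynomials form an algebra separating the given paths. So there are $g_j\in\mathcal C$ with $g_j(x^{(i)})=\mathbf 1_{i=j}$. Theorem 3.4 with $\delta=1/(2n)$ provides corresponding matrices $Q_j$.

The matrix $\big(\operatorname{tr}(Q_j^\top J(x^{(i)}))\big)_{ij}$ is within $1/2$ of the identity in the $\ell^\infty$ operator norm. Its inverse therefore has norm at most $2$. A linear combination of the $Q_j$ with coefficients in $[-2,2]$ gives $Q$. ∎

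## Appendix C. Proofs for the loss landscape

### C.1 Proof of Theorem 4.1

Work on the event of Proposition 3.3(2), with $(m,\eta)$ from Corollary 3.5. Suppose $L(\theta)>0$, so that $\|r\|_{L^1(\mu)}>0$. Choose $Q$ interpolating the signs of the residuals. Since $\|M\|\le C\|r\|_{L^1}$,
$$\|r\|_{L^1}=\operatorname{tr}(Q^\top M)\le\|Q\|\,\|M\|\,\frac{\operatorname{rank}M}N\le C\|r\|_{L^1}\frac{\operatorname{rank}M}N .$$
Thus $\operatorname{rank}M\ge N/C$.

There is a subspace $E$ of dimension at least $N/C-n$ that is orthogonal to every $S_1(x^{(i)})$ and on which $M^\top$ is injective. For $p\in E$, take $q=-sM^\top p$ in (5). The Hessian in this direction equals
$$-2s|M^\top p|^2+s^2\,\nabla_a^2L[M^\top p,M^\top p].$$
For small $s>0$, this is negative definite on $E$. ∎

### C.2 Proof of Corollary 4.2

We use two known results.

- A bounded gradient trajectory of a $C^1$ function definable in an o-minimal structure converges (Kurdyka, 1998). This applies to analytic functions restricted to compact boxes, and to their sums with $\Psi$ and polynomials, all of which are definable in $\mathbb R_{\mathrm{an},\exp}$.
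- For a $C^1$ map with everywhere invertible derivative, the points whose iterates converge to a linearly unstable fixed point form a null set (Lee et al., 2019, Theorem 2).

The loss is analytic in $\theta$, by analytic dependence of differential equations on parameters. The flow exists for all positive times, since $\|\theta_\tau-\theta_0\|^2\le\tau L(\theta_0)$. Apply the second result to its time-one map. For almost every start, a bounded trajectory then converges to a critical point with positive semidefinite Hessian.

The law $\gamma$ has a density. With the stated probability, the ball $\|\theta-\theta^0\|\le R_0$ lies in the region of Theorem 4.1 for $R=R_0+3$. A limit in this ball therefore has zero loss. ∎

### C.3 Proof of Theorem 4.3

Take $R=\Lambda+1$, and take $(m,\eta)$ from Theorem 3.4 with tolerance $\delta/3$. Work on the event of Proposition 3.3(2), intersected with $\{|w^0|\le3\}$.

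If $U^0(\theta)\le3$, then $\theta\in B_R$ and $\|\theta-\theta^0\|\le\sqrt{6/\lambda}$. Since $N\ge C/\lambda$, the tuple $A$ is $(m,\eta)$-free, so $Q$ is available. Also $|w|\le6\lambda^{-1/2}$.

The first-order condition gives $F=-\lambda(w-w^0)$. Hence
$$\langle w,F\rangle\le\lambda|w^0|^2/4\le3\lambda .$$

Let $(e_i)$ be an orthonormal basis of $(\mathbb R^N,\langle\cdot,\cdot\rangle)$. Average the Hessian of $U^0$ over the directions $(p,q)=(sQe_i,e_i)$. By (5), for all real $s$,
$$0\le s^2\alpha_2+2s\alpha_1+\alpha_0,$$
where
$$\alpha_2=\lambda\operatorname{tr}(Q^\top Q)+\frac1N\int h|Q^\top S_1|^2d\mu,$$
$$\alpha_1=\operatorname{tr}(Q^\top M)+\frac1N\int h\langle Q^\top S_1,J^\top w\rangle\,d\mu,\qquad \alpha_0=\frac1N\Delta_aU^0 .$$
We have $\alpha_2\le C\lambda$, and (6) gives $\alpha_0\le C\lambda^{-1/2}$. The discriminant condition yields $|\alpha_1|\le C\lambda^{1/4}$. The integral term in $\alpha_1$ is at most $C\lambda^{-1/2}/N\le C\lambda^{1/2}$ in absolute value. So $|\operatorname{tr}(Q^\top M)|\le C\lambda^{1/4}$, and (7) proves (2).

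The function $U^0$ is coercive and decreases along its gradient flow. The last assertion follows from the two results quoted in C.2. ∎

## Appendix D. Proofs for Langevin training

Put $\beta=N/\lambda$ and $\mathcal E=L+\Psi$. The Gibbs measure is
$$\pi=Z^{-1}e^{-\beta\mathcal E}\gamma\ \propto\ e^{-\beta U},\qquad Z\le1 .$$
In D.1, D.2 and D.4, probabilities and expectations are conditional on $\Omega_0$.

### D.1 Domination and approximate integration by parts

We use standard facts on reversible diffusions (Grigor'yan, 2009, Chapter 11; Bakry et al., 2014, Chapters 3 and 5). Since $U$ is smooth and $\pi$ is finite, (3) does not explode and is reversible for $\pi$. Suppose the initial law has a bounded density $\varrho_0$ with respect to $\pi$. Then for $\tau>0$ the density $\varrho_\tau$ is smooth and positive, and
$$\varrho_\tau\le\sup\varrho_0,\qquad\frac1\beta\int_0^\infty\!\!\int\frac{\|\nabla\varrho_\tau\|^2}{\varrho_\tau}\,d\pi\,d\tau\le\int\varrho_0\log\varrho_0\,d\pi .$$

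By Lemma A.3 we may assume $\gamma(\Omega_0)\ge1/2$, so that $\varrho_0\le2Ze^{2\beta}$. It follows that
$$\operatorname{Law}(\theta_\tau)\le2e^{\beta(2-\mathcal E)}\gamma\qquad\text{for all }\tau, \tag{10}$$
and that
$$\int_0^\infty I_\tau\,d\tau\le3,\qquad\text{where }I_\tau=\beta^{-2}\int\frac{\|\nabla\varrho_\tau\|^2}{\varrho_\tau}\,d\pi .$$
Call $\tau$ *good* if $I_\tau\le\lambda^2$. The remaining times have measure at most $3\lambda^{-2}$.

Let $X$ be a bounded, measurable, compactly supported vector field taking values in one of the blocks $w$ or $a$. Suppose that $X$ is $C^1$ in that variable, with bounded divergence. Integrating by parts in that variable gives
$$\mathbb E\big[\langle X,\nabla U\rangle-\beta^{-1}\operatorname{div}X\big]=\beta^{-1}\int\langle X,\nabla\varrho_\tau\rangle\,d\pi .$$
By Cauchy–Schwarz, at a good time,
$$\Big|\mathbb E\big[\langle X,\nabla U\rangle-\tfrac\lambda N\operatorname{div}X\big]\Big|\le\lambda\,(\mathbb E|X|^2)^{1/2}. \tag{11}$$

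### D.2 Proof of Theorem 5.1

**Step I: localization.** Put $V=\mathcal E+\lambda|w|^2/4$. We have $\int e^{N|w|^2/4}d\gamma=2^{N/2}$ and $\beta\ge N$. By (10), for every $\tau$ and every $s\ge0$,
$$\mathbb P(V>3+s)\le2e^{-\beta(1+s)}2^{N/2}\le2e^{-N/2}e^{-s}.$$
Consequently,
$$\mathbb E[L\,\mathbf 1_{V>3}]\le8e^{-N/2}. \tag{12}$$

Let $\chi=\zeta(V)$, where $\zeta$ is smooth, takes values in $[0,1]$, equals $1$ on $(-\infty,3]$, and vanishes on $[4,\infty)$. On the compact support of $\chi$, we have $\theta\in B_R$ with $R=\Lambda+1$, and $L\le4$. Moreover,
$$|w|\le4\lambda^{-1/2},\qquad|\nabla_wU|+|\nabla_w\chi|\le C,\qquad|\nabla_aU|+|\nabla_a\chi|\le C\lambda^{-1/2}.$$

Take $(m,\eta)$ and $Q$ from Theorem 3.4 with tolerance $\delta/3$. Set $Q=0$ when $\theta\notin B_R$ or $A$ is not $(m,\eta)$-free. By (10) and Proposition 3.3(1), for $N\ge C/\lambda$,
$$\mathbb P(V\le4,\ A\text{ not free})\le2e^{2N/\lambda-cN^2}\le e^{-N}. \tag{13}$$

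Fix a good time, and write
$$G_w=\big(\mathbb E\,\chi^2|\nabla_wU|^2\big)^{1/2},\qquad G_a=\big(\mathbb E\,\chi^2|\nabla_aU|^2\big)^{1/2}.$$

**Step II: the readout gradient.** Take $X=\chi^2\nabla_wU$ in the $w$ block. By (6) and Step I,
$$\tfrac\lambda N\operatorname{div}X\le\lambda^2+C\lambda/N\le2\lambda^2 .$$
So (11) gives $G_w^2\le2\lambda^2+\lambda G_w$. Hence
$$G_w\le2\lambda .$$

**Step III: the initial-state gradient.** Take $X=\chi^2\nabla_aU$ in the $a$ block. By (6) and Step I,
$$\tfrac\lambda N\operatorname{div}X\le C\lambda^{1/2}+C/N\le C\lambda^{1/2}.$$
So (11) gives $G_a^2\le C\lambda^{1/2}+\lambda G_a$. Hence
$$G_a\le C\lambda^{1/4}.$$

**Step IV: the mixed block.** Take $X=\chi^2Q\nabla_aU$, now in the $w$ block. This field is admissible because $Q$ does not depend on $w$. From $\nabla_aU=M^\top w+\nabla_a\Psi+\lambda a$ we obtain
$$\operatorname{div}_w(Q\nabla_aU)=N\operatorname{tr}(Q^\top M)+\int h\langle S_1,QJ^\top w\rangle\,d\mu .$$
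Including the derivative of the cutoff,
$$\tfrac\lambda N\operatorname{div}X=\lambda\chi^2\operatorname{tr}(Q^\top M)+O(\lambda^{1/2}/N).$$
By (11) and Cauchy–Schwarz,
$$\lambda\,\big|\mathbb E[\chi^2\operatorname{tr}(Q^\top M)]\big|\le CG_aG_w+C\lambda G_a+C\lambda^{1/2}/N\le C\lambda^{5/4}. \tag{14}$$

**Step V: conclusion.** Since $\nabla_wU=F+\lambda w$,
$$\mathbb E[\chi^2\langle w,F\rangle]\le\mathbb E[\chi^2\langle w,\nabla_wU\rangle]\le4\lambda^{-1/2}G_w\le8\lambda^{1/2}.$$
Multiply (7) by $\chi^2$ and take expectations. Where $A$ is not free, (7) holds with $Q=0$ and $\delta$ replaced by $3\|g\|_\infty$, and (13) bounds the probability of this case. Using (14),
$$\mathbb E\big[\chi^2(L(\theta_\tau)-L(g))\big]\le\delta+8\lambda^{1/2}+C\lambda^{1/4}+Ce^{-N}.$$
Since $L(g)\ge0$, (12) bounds the contribution of $1-\chi^2$ by $8e^{-N/2}$. This is at most $C\lambda$, which proves (4).

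At every time, good or not, (12) gives $\mathbb EL(\theta_\tau)\le11$. Averaging over $[0,T]$ proves the last assertion. ∎

### D.3 Proof of Corollary 5.2

Write $L_\mu$ and $L_n$ for the population and empirical losses, and put $L^*=L_\mu(f^*)$. Then $L_\mu(f)-L^*=\frac12\|f-f^*\|_{L^2(\mu)}^2$.

Fix $\delta>0$. Signatures separate time-augmented paths, so $\mathcal C$ is dense in $L^2$ of their law. Choose $g\in\mathcal C$ with $L_\mu(g)\le L^*+\delta$. The constants in Theorem 5.1 do not depend on the empirical measure, and $\mathbb EL_n(g)=L_\mu(g)$. We can therefore choose $\lambda$, and then lower bounds on $N$ and $T$ and an upper bound on $|\mathcal D|$, such that for all $n$
$$\mathbb E[L_n(\theta_\tau)\mathbf 1_{\Omega_0}]\le L^*+3\delta .$$

The event $\Omega_1=\Omega_0\cap\{V(\theta_\tau)\le3\}$ has probability at least $1-C/N$. On it, Lemma A.1 places $f_{\theta_\tau}$ in the class $\mathcal F$ of functions on $\mathbb X$ whose supremum and Lipschitz constant are at most $C\lambda^{-1/2}$. This class does not depend on $N$ or $\mathcal D$, and it is compact by Arzelà–Ascoli. A finite net and the law of large numbers give $\mathbb E\sup_{\mathcal F}|L_n-L_\mu|\le\delta$ for large $n$. Thus
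$$\mathbb E\big[(L_\mu(\theta_\tau)-L^*)\mathbf 1_{\Omega_1}\big]\le4\delta+C/N .$$
The integrand is nonnegative. Markov's inequality, with $\delta=\varepsilon^3/40$ and $N$ large, finishes the proof. ∎

### D.4 Proof of Theorem 5.3

We follow D.2 with a different cutoff and a different $Q$. Section D.1 and Lemma A.3 hold unchanged with $\Psi=0$.

**The cutoff.** Let
$$\nu^2=|w|^2+|a|^2+\sum_k\big(|b_k|^2+\|A_k\|^2\big).$$
The Gaussian estimates of Appendix A give $\int e^{N\nu^2/4}d\gamma\le e^{C_0N}$ for some $C_0=C_0(d)$. Set $V=L+\lambda\nu^2/4-C_0$ and $\chi=\zeta(V)$.

By (10), $\mathbb P(V>3+s)\le2e^{-\beta(1+s)}$, so (12) holds with a different constant. The cutoff is smooth in $(w,a)$, which is all that (11) requires. On its support, $L\le4+C_0$ and $\nu\le R_\lambda:=C\lambda^{-1/2}$.

**The matrix $Q$.** Put $\delta'=\delta/\sqrt{2(4+C_0)}$. Choose a signature polynomial $P=\sum_vP_v\mathrm{Sig}^v$ within $\delta'/2$ of $g$. Let $\hat A$ be the Frobenius projection of $A$ onto $\{\max_k\|A_k\|\le3\}$, and set
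$$Q=\sum_vP_v\hat A_v .$$
Then $\|Q\|\le C$, independently of $\lambda$.

Since $\varphi'=1$, we have $z=x$ in (9). If $\|A-\hat A\|_F\le\eta\sqrt N$, replacing $A_v$ by $\hat A_v$ changes $\operatorname{tr}(A_v^\top J)$ by at most $C_\lambda\eta$ on $B_{R_\lambda}$. Hence there are $m,\eta$, depending on $\lambda$, such that
$$\sup_x|\operatorname{tr}(Q^\top J(x))-g(x)|\le\delta'$$
on $B_{R_\lambda}$, whenever $A$ is $(m,\eta)$-free, $\|A-\hat A\|_F\le\eta\sqrt N$ and $|\mathcal D|\le\eta$. In that case (7) holds on the support of $\chi$.

The function $A\mapsto\|A-\hat A\|_F$ is $1$-Lipschitz and has median zero for large $N$. It therefore exceeds $\eta\sqrt N$ with $\gamma$-probability at most $2e^{-\eta^2N^2/2}$. Together with Proposition 3.3(1) and (10), this shows that the conditions on $A$ fail on the support of $\chi$ with probability at most $e^{-N}$, once $N\ge N_\lambda$. On that exceptional set all terms in (7) are bounded by $C_\lambda$, so its contribution is negligible.

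**The three fields.** The state $S_1$ is affine in $a$, so $\Delta_aS_1=0$. In both Steps II and III we now have
$$\tfrac\lambda N\operatorname{div}X\le\lambda^2+C_\lambda/N .$$
For $N\ge N_\lambda$ this gives $G_w,G_a\le2\lambda$. Step IV then yields $|\mathbb E[\chi^2\operatorname{tr}(Q^\top M)]|\le C\lambda$, and Step V yields $\mathbb E[\chi^2\langle w,F\rangle]\le C\lambda^{1/2}$. Inequality (7) and the tail bound on $V$ complete the proof. ∎
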